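\documentclass[10pt,a4paper]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\Large\bf On correlation functions for the open XXZ chain with arbitrary boundary fields: all local operators, without a constraint}

\bigskip Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute the mean values of all operators on the first $m$ sites of the open XXZ spin-1/2 chain, with no relation imposed between the two boundary fields. In the finite chain, for generic parameters and any eigenstate, they are $m$-fold contour integrals of a determinant built from the transfer matrix eigenvalue alone. For every $\Delta>1$ we then take the half-infinite chain limit rigorously. Under one explicit non-degeneracy condition on the fields, we prove that the ground state is unique and gapped, and that its correlation functions converge to explicit multiple integrals. The field on the first site can have any direction and strength. No hypothesis on Bethe roots is used.
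\end{abstract}

\section{Introduction}

The XXZ chain remains integrable when arbitrary magnetic fields act on its two end sites \cite{Skl}. For longitudinal fields, its correlation functions near one end are given by multiple integrals \cite{JKKKM,KKMNST}. The vertex operator method also covers triangular, hence non-Hermitian, boundary terms \cite{BK}.

For non-longitudinal fields the closest work is that of Niccoli and Terras \cite{NT22,NT23}, based on Separation of Variables (SoV). Their result in \cite{NT23} has three restrictions.
\begin{enumerate}
\item The fields satisfy Nepomechie's constraint \cite{Nep}, and the state solves ordinary Bethe equations.
\item Only $\binom{2m}{m}$ of the $4^m$ elements of a basis of $m$-site operators are treated, namely those which conserve the number of gauged $B$-operators.
\item The thermodynamic limit assumes a description of the ground state suggested by the conjecture of \cite{NR}.
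\end{enumerate}
Their extension to the XYZ chain \cite{NT25} keeps the first two restrictions. In \cite{NT26} they obtain all local operators for the particular field $(0,0,\sinh\eta)$ on the first site. For unconstrained fields, Bargheer, Batmunkh and Ryan \cite{BBR} computed the one-point functions of the end spins in the finite chain.

Here we remove the first two restrictions in the finite chain, for generic anisotropy (Theorem~\ref{th-finite}). In the whole massive regime $\Delta>1$ we remove all three (Theorems~\ref{th-gap} and~\ref{th-infinite}). We do not prove a thermodynamic limit for $|\Delta|\le1$. For $\Delta>1$ we exclude the pairs of fields for which neither N\'eel order is selected; the precise condition is \eqref{domain}.

The algebraic part uses the SoV basis of \cite{FKN,KMNT}, generated from one covector in the spirit of \cite{MN}. The difficulty met in \cite{NT23} is that local operators shift the gauge parameter. We undo this shift with the gauge invariant transfer matrix of \cite{NT22,NT26}. This works for shifts in one direction, and a second choice of gauge handles the other direction. The mechanism is a finite-chain analogue of the tail operator of Lashkevich and Pugai, and of their use of the reflection of heights \cite{LP}.

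The analytic part rests on the inversion relation \cite{Str} and on the zeros of the eigenvalues, which were used for this model in \cite{QCYSW}. We show by the maximum principle that the inversion relation holds in operator norm up to an exponentially small error. This controls every eigenvalue. The influence of the far field on the N\'eel order, found for longitudinal fields in \cite{GDT}, comes out of this analysis.

Section~\ref{sec-model} sets up the model and its SoV solution. Section~\ref{sec-act} gives the action of local operators on separate states, and Section~\ref{sec-finite} the finite-chain formula. Section~\ref{sec-gs} determines the ground state for $\Delta>1$. Section~\ref{sec-infinite} treats the half-infinite chain.

\section{The open spin-1/2 XXZ chain}\label{sec-model}

The Hamiltonian is
\begin{equation}\label{H}
H=\sum_{n=1}^{N-1}\big(\sigma^x_n\sigma^x_{n+1}+\sigma^y_n\sigma^y_{n+1}+\Delta\,\sigma^z_n\sigma^z_{n+1}\big)+h_-\!\cdot\sigma_1+h_+\!\cdot\sigma_N,\qquad \Delta=\cosh\eta .
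\end{equation}
Throughout, $s=\sinh$, $q=e^\eta$, spectral parameters are taken modulo $i\pi$, and
\[
y(u)=s(u)s(u+\eta),\qquad p(u)=s(2u)s(2u+2\eta)=4y(u)\big(y(u)+\cosh\eta\big).
\]
Thus $y(u)-y(v)=s(u-v)s(u+v+\eta)$ and $y'(u)=s(2u+\eta)$. A function $F$ of $y$ is also written $F(u)$.

\subsection{General framework}

Let
\[
R(u)=\begin{pmatrix}s(u+\eta)&&&\\&s(u)&s(\eta)&\\&s(\eta)&s(u)&\\&&&s(u+\eta)\end{pmatrix},\qquad
K(u;h)=\begin{pmatrix}\varepsilon e^u+\bar\varepsilon e^{-u}&\kappa\, s(2u)\\ \bar\kappa\, s(2u)&\varepsilon e^{-u}+\bar\varepsilon e^{u}\end{pmatrix},
\]
where $\varepsilon,\bar\varepsilon=\frac12(1\pm h^z/s(\eta))$ and $\kappa,\bar\kappa=(h^x\mp ih^y)/(2s(\eta))$. A subscript $\pm$ refers to the field $h_\pm$. We write $\check R=PR$, with $P$ the permutation. The product $D_\pm(u)=K(u;h_\pm)K(-u;h_\pm)$ is a scalar. Given inhomogeneities $\xi_1,\dots,\xi_N$, set
\begin{align*}
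&U(u)=R_{01}(u+\xi_1)\cdots R_{0N}(u+\xi_N)\,K_0(u;h_+)\,R_{0N}(u-\xi_N)\cdots R_{01}(u-\xi_1),\\
&T(u)=\tr_0K_0(u+\eta;h_-)U(u),\\
&\alpha_n(u)=s(u+\eta+\xi_n)s(u+\eta-\xi_n),\qquad \alpha=\textstyle\prod_n\alpha_n .
\end{align*}
We use the following standard facts \cite{Skl,FKN}. The operators $T(u)$ commute and are polynomials in $y(u)$, with
\begin{equation}\label{central}
\begin{aligned}
&T(0)=2\cosh\eta\;\alpha(0),\qquad T(\tfrac{i\pi}2)=-2\cosh\eta\,\frac{h_-^zh_+^z}{s(\eta)^2}\,\alpha(\tfrac{i\pi}2),\\
&T=4t\,y^{N+2}+O(y^{N+1}),\qquad t=\kappa_-\bar\kappa_++\bar\kappa_-\kappa_+ .
\end{aligned}
\end{equation}
At $\xi=0$, the operator $H(\xi)=s(\eta)T'(0)/T(0)$ equals $H$ up to a constant. A direct computation gives
\begin{equation}\label{trace}
\tr_0K_0(u+\eta;h)\check R_{01}(2u)=s(2u+2\eta)K_1(u;h).
\end{equation}

Let $T^\infty$ be the transfer matrix for $h_-=(0,0,s(\eta))$, that is, for $K(u;h_-)=e^{u\sigma^z}$. It has degree $N+1$ in $y$, and we define the operator $W$ by $T^\infty=2Wy^{N+1}+O(y^N)$. With $\ket a=(a,1)^{\mathsf t}$ and $\bra a=(1,-a)$, put
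\[
b(u|g)=\frac{\bra{ge^{-u}}_0\,U(u)\,\ket{ge^u}_0}{s(2u)},\qquad \beta(g)=\kappa_++2\varepsilon_+g-\bar\kappa_+g^2 .
\]
For $N=0$ one has $b(u|g)=\beta(g)$. As $\re u\to+\infty$, the off-diagonal entries of $U$ behave as $\kappa_+s(2u)y^N$ and $\bar\kappa_+s(2u)y^N$, and the diagonal ones are $O(e^{(2N+1)u})$. Hence
\begin{equation}\label{basym}
b(u|g)\,y(u)^{-N}\longrightarrow gW+\kappa_+-\bar\kappa_+g^2 .
\end{equation}

\subsection{Wave functions in the SoV basis}

Let $\cN=\{0,\frac{i\pi}2,\pm\xi_1,\dots,\pm\xi_N\}$. Let $x$ be either root of
\begin{equation}\label{root}
\kappa_--2\bar\varepsilon_-x-\bar\kappa_-x^2=0 .
\end{equation}
In Sections~\ref{sec-model}--\ref{sec-finite} the parameters are complex and satisfy:
\begin{itemize}
\item[(A1)] the $2N+2$ points of $\cN$ are distinct, and $s(v+v'+\eta)\ne0$ for all $v,v'\in\cN$;
\item[(A2)] $D_\pm$ do not vanish on $\cN$, and $\kappa_-\bar\kappa_-\neq0$;
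\item[(A3)] $\beta(xq^j)\ne0$ for all $j\in\mathbb Z$.
\end{itemize}
Condition (A3) will be dropped in Theorem~\ref{th-finite}.

Choose numbers $\mathsf k(\pm\xi_n)$ with $\mathsf k(\xi_n)\mathsf k(-\xi_n)=D_+(\xi_n)$. Let $X$ be a signed permutation of $\xi$. The operators
\[
\frac{\check R_{n,n+1}(X_n-X_{n+1})}{s(X_n-X_{n+1}+\eta)}\qquad\text{and}\qquad \frac{K_N(X_N;h_+)}{\mathsf k(X_N)}
\]
intertwine $U(u;X)$ with the monodromy matrix in which $X_n,X_{n+1}$ are exchanged, respectively $X_N$ is negated. By the Yang--Baxter equation, the reflection equation and unitarity, a product $I_X$ of them leading from $\xi$ to $X$ depends only on $X$. Let $U'$ be the monodromy matrix of the sites $2,\dots,N$, with inhomogeneities $X'=(X_2,\dots,X_N)$ and with site 1 as auxiliary space. Carrying $X_1$ to the far end and back gives, when $X_1=\pm\xi_k$,
\begin{equation}\label{flip}
I_{(-X_1,X')}=\frac{U'_1(X_1)\,I_X}{\mathsf k(X_1)\prod_{n\ne k}\alpha_n(X_1)} .
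\end{equation}

For $g\in xq^{\mathbb Z}$, the \emph{wave function of $\Psi$ in the gauge $g$} is
\[
\Psi^g(X)=\bra{ge^{X_1}}\otimes\bra{gqe^{X_2}}\otimes\dots\otimes\bra{gq^{N-1}e^{X_N}}\;I_X\Psi .
\]
We need two vertex-IRF identities, both checked entry by entry:
\begin{align}
&\bra{aqe^u}_1\bra a_2\,R_{12}(u)=s(u+\eta)\,\bra{ae^u}_1\bra{aq}_2,\label{P1}\\
&\bra{ae^{-u}}_1\,R_{12}(u)\,\ket a_2=s(u)\,\ket{aq}_2\bra{ae^{-u}/q}_1 .\label{P2}
\end{align}
By \eqref{P1}, $\Psi^g(X)$ is symmetric in $X_1,\dots,X_N$. We therefore take $X_n=\pm\xi_n$, and write $X^{(n)}$ for $X$ with $X_n$ negated. The same definitions apply to the subchain of sites $i+1,\dots,N$.

\begin{lemma}\label{lem-sov}
The map $\Psi\mapsto\Psi^g$ is a bijection onto the functions of $X$, and
\begin{align}
&\big(b(u|g/q)\Psi\big)^g(X)=\beta(gq^{N-1})\prod_n\big(y(u)-y(X_n)\big)\,\Psi^{g/q^2}(X),\label{Bdiag}\\
&\big(\bra{ge^{\xi_1}}_1\Psi\big)^{gq}(X')=\Psi^g(\xi_1,X').\label{rem}
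\end{align}
If $\Psi=\ket{ge^{\xi_1}}\otimes\Psi'$, then $\Psi^g(\xi_1,X')=0$ and
\begin{equation}\label{ins}
\Psi^g(-\xi_1,X')=\frac{s(2\xi_1)\,\beta(gq^{N-1})}{\mathsf k(\xi_1)\prod_{n\ge2}\alpha_n(\xi_1)}\prod_{n\ge2}\big(y(\xi_1)-y(X_n)\big)\,\Psi'^{\,g/q}(X').
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{P1} to $R_{01}(u+X_1)$ and \eqref{P2} to $R_{01}(u-X_1)$. With $b'$ built from the sites $2,\dots,N$, this gives
\[
\bra{ge^{X_1}}_1\,b(u|g/q)=\big(y(u)-y(X_1)\big)\,b'(u|g)\,\bra{gq^{-2}e^{X_1}}_1 .
\]
Iteration proves \eqref{Bdiag}. Formula \eqref{rem} holds because $I_{(\xi_1,X')}$ does not act on site 1. For \eqref{ins}, use \eqref{flip}, the equality $\bra{ge^{-\xi_1}}U'(\xi_1)\ket{ge^{\xi_1}}=s(2\xi_1)b'(\xi_1|g)$, and \eqref{Bdiag} for the subchain.

Injectivity follows by induction on $N$. If $\Psi^g=0$, then \eqref{rem} forces $\Psi=\ket{ge^{\xi_1}}\otimes\Psi'$, and \eqref{ins} forces $\Psi'=0$.
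\end{proof}

\subsection{Transfer matrix spectrum and eigenstates}

Equation \eqref{root} is equivalent to
\[
\bra{xe^u}K(u;h_-)=e^u\chi(u)\bra{xe^{-u}},\qquad \chi(u)=\varepsilon_-+\bar\varepsilon_-e^{-2u}-\bar\kappa_-x\,s(2u).
\]
One has $\chi(u)\chi(-u)=D_-(u)$, $\chi(0)=1$ and $\chi(\frac{i\pi}2)=h^z_-/s(\eta)$. By \eqref{trace},
\[
T(X_1;X)=s(\eta)s(2X_1+2\eta)K_1(X_1;h_-)U_1'(X_1).
\]
Together with \eqref{flip} and symmetry in $X$, this yields
\begin{equation}\label{Tflip}
\big(T(X_n)\Psi\big)^x(X)=\mathsf A(X_n)\Psi^x(X^{(n)}),\qquad \mathsf A(u)=e^u\chi(u)\mathsf k(u)\alpha(u)\frac{s(2u+2\eta)}{s(2u+\eta)} .
\end{equation}
The same formula holds for $T^\infty$ in \emph{every} gauge, with $\chi$ replaced by 1. We have $\mathsf A(\xi_n)\mathsf A(-\xi_n)=\delta(\xi_n)$, where
\[
\delta(u)=\frac{s(2\eta+2u)s(2\eta-2u)}{s(\eta+2u)s(\eta-2u)}\,D_-(u)D_+(u)\,\alpha(u)\alpha(-u).
\]
Also $T(v)^2=\delta(v)$ for $v=0,\frac{i\pi}2$. Let $V(X)=\prod_{l<n}(y(X_n)-y(X_l))$. The next statement is the known SoV solution \cite{FKN,KMNT} in our normalization.

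\begin{proposition}\label{prop-spec}
The eigenvalues of $T$ are the polynomials $\tau$ in $y$ which satisfy \eqref{central} and $\tau(\xi_n)\tau(-\xi_n)=\delta(\xi_n)$ for all $n$. Choose $Q(\pm\xi_n)\neq0$ with $\tau(u)Q(u)=\mathsf A(u)Q(-u)$ at $u=\pm\xi_n$. The eigenspace of $\tau$ is spanned by the vector with $\Psi^x(X)=\prod_nQ(X_n)$, and a left eigenvector is
\begin{equation}\label{left}
\Phi\longmapsto\sum_XV(X)\prod_n\frac{p(X_n)}{\tau(X_n)Q(X_n)}\;\Phi^x(X).
\end{equation}
\end{proposition}

\begin{proof}
The conditions on $\tau$ and the form of the eigenvector are necessary by \eqref{Tflip}. Conversely, $(T-\tau)/p$ is a polynomial in $y$ of degree less than $N$. Lagrange interpolation gives
\[
V(X)\frac{\big((T(u)-\tau(u))\Phi\big)^x(X)}{p(u)}=\sum_nV(X)\big|_{X_n\to u}\,\frac{\mathsf A(X_n)\Phi^x(X^{(n)})-\tau(X_n)\Phi^x(X)}{p(X_n)} .
\]
The right side vanishes for $\Phi=\Psi$. After multiplication by $p(X_n)/(\tau(X_n)Q(X_n))$, its $n$-th term is odd in $X_n$. So \eqref{left} annihilates the range of $T(u)-\tau(u)$.
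\end{proof}

\section{Action of local operators on separate states}\label{sec-act}

Fix an eigenvalue $\tau$. For a rational function $F$ of $y$, let $[F]_i^g$ be the vector on the sites $i+1,\dots,N$ whose wave function in the gauge $g$ is $\prod_{n>i}Q(X_n)F(X_n)$. The eigenvector is $[1]_0^x$.

\begin{proposition}\label{prop-moves}
Let $F$ be finite and non-zero on $\cN$. Let $\Gamma$ be a union of sufficiently small positively oriented circles around the points of $\cN$. Then
\begin{align}
&\bra{ge^{\xi_k}}_k[F]^g_{k-1}=Q(\xi_k)F(\xi_k)\,[F]_k^{gq},\label{m1}\\
&\ket{ge^{\xi_k}}_k\otimes[F]_k^{g/q}=\frac{\beta(gq^{N-k})\,\big[(y(\xi_k)-y)F\big]^g_{k-1}}{s(\eta)\,\mathsf k(\xi_k)\,Q(-\xi_k)F(-\xi_k)\prod_{n>k}\alpha_n(\xi_k)},\label{m2}\\
&\beta(gq^{N-i-1})[F]_i^g=\oint_\Gamma\frac{du}{2\pi i}\,\mathcal W(u)+\big(\kappa_+-\bar\kappa_+g^2q^{-2}\big)[F]_i^{g/q^2},\label{m3}
\end{align}
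where
\[
\mathcal W(u)=\frac{2g}q\,\frac{s(2u+\eta)\,\tau(u)}{p(u)\chi(u)\prod_{k\le i}\alpha_k(u)}\,\frac{F(-u)}{F(u)}\Big[\frac F{y(u)-y}\Big]_i^{g/q^2}.
\]
If $g=xq^{i+2\deg F}$, then $\mathcal W(u)\to-(2t/\bar\kappa_-)[F]_i^{g/q^2}$ as $\re u\to+\infty$.
\end{proposition}

We call these three moves \emph{removal}, \emph{insertion} and \emph{shift}.

\begin{proof}
The first two formulas are \eqref{rem} and \eqref{ins}, since $y(\xi_k)-y(-\xi_k)=s(2\xi_k)s(\eta)$.

Let $\Psi=[F]^g_i$. By \eqref{basym} and \eqref{Bdiag} on the subchain,
\[
\beta(gq^{N-i-1})\Psi^{g/q^2}=(g/q)(W\Psi)^g+(\kappa_+-\bar\kappa_+g^2q^{-2})\Psi^g .
\]
Now $2W$ is the leading coefficient of $T^\infty$. We compute it by interpolation at the points $0$, $\frac{i\pi}2$ and $X_n$, $n>i$. At each such point $u$, formulas \eqref{central} and \eqref{Tflip} give
\[
(T^\infty(u)\Psi)^g(X)=\frac{\tau(u)}{\chi(u)\prod_{k\le i}\alpha_k(u)}\,\frac{F(-u)}{F(u)}\,\Psi^g(X).
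\]
The interpolation sum is therefore the sum of residues in \eqref{m3}.

The limit follows from $s(2u+\eta)\sim2y$, $\tau/p=ty^N+O(y^{N-1})$, $\chi\sim-2\bar\kappa_-xy/q$, $\alpha_k\sim qy$ and $F(-u)/F(u)\to q^{-2\deg F}$.
\end{proof}

For integers $0\le n_1\le\dots\le n_m\le n'_m\le\dots\le n'_1\le m$, define
\begin{equation}\label{ops}
O^x_{\mathbf n}=\bigotimes_{k=1}^m\ \ket{xq^{2m+1-k-2n'_k}e^{\xi_k}}\bra{xq^{k-1-2n_k}e^{\xi_k}} .
\end{equation}

\begin{proposition}\label{prop-span}
Let $x_1,x_{-1}$ be the two roots of \eqref{root}, and assume $x_1/x_{-1}\notin q^{2\mathbb Z}$. Then the operators $O_{\mathbf n}^{x_1}$ and $O_{\mathbf n}^{x_{-1}}$ span all operators on the first $m$ sites.
\end{proposition}

\begin{proof}
List the $2m$ tensor factors of \eqref{ops} as the covectors at sites $1,\dots,m$, followed by the vectors at sites $m,\dots,1$. Call the $a$-th factor $v_a(x,N_a)$, where $(N_1,\dots,N_{2m})=(n_1,\dots,n_m,n'_m,\dots,n'_1)$.

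For $e\in\{0,1\}^{2m}$ put $S_a=e_1+\dots+e_{a-1}$. Let $P_e$ have $a$-th factor $v_a(x_1,S_a)$ if $e_a=0$, and $v_a(x_{-1},a-1-S_a)$ if $e_a=1$. Given $e_1,\dots,e_{a-1}$, these two choices are linearly independent. Hence the $4^m$ operators $P_e$ form a basis.

Suppose $\sum e_a\le m$. Expand each factor with $e_a=1$ in terms of $v_a(x_1,S_a)$ and $v_a(x_1,S_a+1)$. The resulting sequences $(N_a)$ are non-decreasing and bounded by $m$, so $P_e$ is a combination of the $O^{x_1}_{\mathbf n}$. If $\sum e_a\ge m$, exchange the roles of the two roots.
\end{proof}

The $P_e$ form a height-path basis of the kind used in \cite{NT22,NT23}. The restriction made there corresponds to $\sum e_a=m$.

\section{Matrix elements of local operators in the finite chain}\label{sec-finite}

Set $\ell_n(f)=\sum_\pm(pf/\tau)(\pm\xi_n)$ and
\[
Z[F]=\det_{1\le n,l\le N}\ell_n(Fy^{l-1})=\sum_XV(X)\prod_n\frac{pF}{\tau}(X_n).
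\]
By \eqref{left}, $Z[F]$ is the scalar product of the left eigenvector with $[F]_0^x$. In particular $Z[1]\neq0$ if $\tau$ is a simple eigenvalue and (A3) holds. When $Z[1]\ne0$, define
\[
\mathsf K(z,Y)=\frac{Z[(y-z)/(y-Y)]}{(z-Y)\,Z[1]},\qquad
G(v,u)=-s(2u+\eta)\frac{p(v)\tau(u)}{\tau(v)p(u)}\,\mathsf K\big(y(v),y(u)\big).
\]
The following identity is the Giambelli property of polynomial ensembles \cite{BOS,ASW}. We include a proof because the weights here are complex.

\begin{lemma}\label{lem-wick}
For $F=\prod_{k=1}^m(y-z_k)/(y-Y_k)$,
\[
\frac{Z[F]}{Z[1]}=\frac{\prod_{j,k}(z_k-Y_j)}{\prod_{k<l}(z_k-z_l)\prod_{i<j}(Y_j-Y_i)}\ \det_{j,k}\mathsf K(z_k,Y_j).
\]
Moreover, for some polynomial $P_u$ in $y$ of degree at most $N+1$,
\begin{equation}\label{Gchar}
G(v,u)=\frac{s(2u+\eta)}{y(u)-y(v)}+\frac{P_u(v)}{\tau(v)},\qquad G(v,u)+G(-v,u)=0\quad(v\in\cN).
\end{equation}
\end{lemma}

\begin{proof}
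Consider the functions $P(y)/\prod_j(y-Y_j)$ with $\deg P<N+m$. On this space, take the determinant of the functionals $\ell_1,\dots,\ell_N$ and the evaluations at $z_1,\dots,z_m$. In the monomial basis it equals $Z[F]\det[1/(z_k-Y_j)]$ times a factor depending only on the $Y_j$.

Since $Z[1]\ne0$, there are functions $f_j=(y-Y_j)^{-1}+(\text{polynomial of degree}<N)$ annihilated by all $\ell_n$. In the basis $1,\dots,y^{N-1},f_1,\dots,f_m$ the determinant is $Z[1]\det f_j(z_k)$. The limit $z_k\to Y_k$ fixes the factor, and we obtain
\[
Z[F]\det[1/(z_k-Y_j)]=Z[1]\det f_j(z_k).
\]
The case $m=1$ shows that $f_j=\mathsf K(\cdot,Y_j)$, and Cauchy's determinant gives the formula. Finally, \eqref{Gchar} restates the defining properties of $f_j$, together with $p(0)=p(\frac{i\pi}2)=0$.
\end{proof}

Given $\mathbf n$, put
\[
\theta_{jk}=\begin{cases}1&j\le n_k,\\0&n_k<j\le n'_k,\\-1&j>n'_k,\end{cases}\qquad \theta_j=\sum_k\theta_{jk},\qquad\theta=\sum_j\theta_j .
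\]
Let $\Gamma_j$ consist of circles of radius $r_j$ around the points of $\cN$, with $r_1>\dots>r_m$ small. Define linear forms by
\begin{equation}\label{mu}
\int f(u)\,d\mu_{jk}(u)=\oint_{\Gamma_j}\frac{du}{2\pi i}\,G(\xi_k,u)f(u)+c_j\lim_{\re u\to+\infty}G(\xi_k,u)f(u)-\mathbf 1_{j>n_m}f(\xi_k).
\end{equation}
Here $c_j=0$ if $h_+$ is longitudinal, and otherwise
\[
c_j=\frac{\bar\kappa_-}{2t}\big(\bar\kappa_+x^2q^{2(m+1-2j-\theta_j)}-\kappa_+\big).
\]

\begin{theorem}\label{th-finite}
Assume {\rm(A1)}, {\rm(A2)}, and that either $t\neq0$ or $h_+$ is longitudinal. Let $\tau$ be a simple eigenvalue with $Z[1]\ne0$, with left and right eigenvectors $\bra\Psi$ and $\ket\Psi$. For $m\le N$, for either root $x$ of \eqref{root} and for every $\mathbf n$,
\begin{equation}\label{finite}
\frac{\bra\Psi O^x_{\mathbf n}\ket\Psi}{\langle\Psi|\Psi\rangle}
=\frac{(2x)^mq^{-\theta}\prod_ke^{\xi_k}\chi(\xi_k)}{\prod_ks(2\xi_k)\prod_{k<l}s(\xi_k+\xi_l)s(\xi_k-\xi_l)}\int J(u)\,\det_{j,k}\big[d\mu_{jk}(u_j)\big],
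\end{equation}
where
\[
J(u)=\frac{\prod_{j,k}s(u_j+\xi_k)\,s(u_j-\xi_k+\theta_{jk}\eta)}{\prod_j\chi(u_j)\prod_{i<j}s(u_i+u_j)\,s(u_j-u_i-\eta)} .
\]
The integrations are performed in the order $u_m,\dots,u_1$.
\end{theorem}

\begin{proof}
Both sides are continuous in $h_+$, and a small change of $h_+^z$ ensures (A3). So we may assume (A3).

\emph{The sequence of moves.} Starting from $[1]_0^x$, remove the sites $1,\dots,m$, then insert the sites $m,\dots,1$. Along the way make $m$ shifts, of which $n_k$ precede the removal of site $k$ and $n'_k$ precede its insertion. A removal or an insertion multiplies the gauge by $q$, and a shift multiplies it by $q^{-2}$. So the sequence applies exactly $O^x_{\mathbf n}$ and ends in the gauge $x$.

The $j$-th shift has variable $u_j\in\Gamma_j$ and starts from the gauge $xq^{m+2-2j-\theta_j}$. It occurs before, during or after the absence of site $k$ according as $\theta_{jk}=1,0,-1$. The relation $g=xq^{i+2\deg F}$ holds throughout, so the last term of \eqref{m3} is $c_j\lim\mathcal W$.

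The quantity $gq^{N-i-1}$ is unchanged by a removal. It is multiplied by $q^{-2}$ in a shift and by $q^2$ in an insertion, and it returns to its initial value. A step down contributes $1/\beta$, and a step up contributes $\beta$, both evaluated at the upper end of the step. Hence all factors $\beta$ cancel.

By the relation defining $Q$, the remaining factors from the removal and insertion of site $k$ multiply to
\begin{equation}\label{site}
\frac{e^{\xi_k}\chi(\xi_k)s(2\xi_k+2\eta)}{\tau(\xi_k)}\prod_{l<k}\alpha_l(\xi_k)\ \frac{F_{\rm rem}(\xi_k)}{F_{\rm ins}(-\xi_k)} .
\end{equation}
Here $F_{\rm rem}$ and $F_{\rm ins}$ are the current functions $F$ just before these two moves.

\emph{Regularization.} Insertion creates a zero of $F$ at $\xi_k$, which \eqref{m3} does not allow. We therefore insert the factor $y(\zeta_k)-y$ instead. The point $\zeta_k$ lies near $\xi_k$, inside $\Gamma_j$ for $j\le n'_k$ and outside $\Gamma_j$ for $j>n'_k$. The inserted vector is polynomial in $y(\zeta_k)$. We also replace $\xi_k$ by $\zeta_k$ in the scalar factors \eqref{site} and $\alpha_k(u_j)$. These are analytic near $\zeta_k=\xi_k$, because they involve only variables $u_j$ with $j\le n'_k$. The matrix element is recovered by continuing $\zeta_1$ to $\xi_1$, then $\zeta_2$ to $\xi_2$, and so on.

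\emph{Collecting factors.} Write $z_k=y(\zeta_k)$, $\bar z_k=y(-\zeta_k)$, $Y_j=y(u_j)$ and $\bar Y_j=y(-u_j)$. The final function is $F=\prod_k(z_k-y)/\prod_j(Y_j-y)$, and we apply Lemma~\ref{lem-wick} to it.
\begin{itemize}
\item For a pair $(j,k)$, the factor $z_k-Y_j$ of the lemma is multiplied by
\[
\frac{Y_j-\bar z_k}{Y_j-z_k},\qquad\frac{Y_j-\bar z_k}{\alpha_k(u_j)},\qquad\frac{z_k-\bar Y_j}{z_k-Y_j}
\]
for $\theta_{jk}=1,0,-1$ respectively. In each case the product is $-s(u_j+\zeta_k)s(u_j-\zeta_k+\theta_{jk}\eta)$.
\item A pair $i<j$ gives
\[
\frac{Y_i-Y_j}{(Y_i-\bar Y_j)(Y_j-Y_i)}=\frac1{s(u_i+u_j)s(u_j-u_i-\eta)} .
\]
\item A pair $k<l$ gives
\[
\frac{\alpha_k(\zeta_l)}{(z_l-\bar z_k)(z_k-z_l)}=\frac1{s(\zeta_k+\zeta_l)s(\zeta_k-\zeta_l)} .
\]
\item The other factors of $\mathcal W$ and of \eqref{site} turn $\det\mathsf K(z_k,Y_j)$ into
\[
(-2x)^mq^{-\theta}\prod_k\frac{e^{\zeta_k}\chi(\zeta_k)}{s(2\zeta_k)\chi(u_k)}\ \det G(\zeta_k,u_j).
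\]
\end{itemize}
The signs cancel. We obtain \eqref{finite} with $\zeta$ in place of $\xi$ in the explicit factors and in the first argument of $G$, and without the last term of \eqref{mu}.

\emph{Continuation.} The function $G(\zeta_k,u)$ has residue 1 at $u=\zeta_k$. So when $\zeta_k$ crosses $\Gamma_j$, $j>n'_k$, the entry $(j,k)$ acquires the term $-f(\zeta_k)$. No other singularity is met, because the factors $1/s(u_l+\zeta_k)$ produced in this way cancel against the numerator of $J$. For $n_m<j\le n'_k$ we may add the same term, since $J$ then vanishes at $u_j=\zeta_k$. This gives \eqref{mu}.
\end{proof}

By Proposition~\ref{prop-span}, the theorem determines the whole reduced density matrix of the first $m$ sites. Other parameter values, including $\xi=0$, are obtained as limits whenever the eigenvalue stays simple.

\begin{rem}
For $m=1$, write $O_{nn'}$ for \eqref{ops}. Then $O_{00}-(1+q^2)O_{01}+q^2O_{11}$ is $xe^{\xi_1}(q^2-1)$ times the identity. In \eqref{finite}, the contour integrals and the limits cancel in this combination, and the point mass gives exactly this constant.
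\end{rem}

\section{The ground state in the massive regime}\label{sec-gs}

From now on $\eta>0$, the fields are real, the $\xi_n$ are purely imaginary and may coincide, and $N$ has a fixed parity. Then $T(u)^\dagger=T(\bar u)$. So the $T(u)$ are simultaneously diagonalizable, their eigenvalues are real polynomials in $y$, and $H(\xi)$ is Hermitian. All estimates are uniform in $\xi$ and on compact sets of fields.

A field with transverse modulus $h_\perp\ne0$ can be written uniquely as
\begin{equation}\label{param}
h^x+ih^y=\frac{s(\eta)e^{i\vartheta}}{s(\varphi)\cosh\psi},\qquad h^z=s(\eta)\coth\varphi\tanh\psi,\qquad\varphi>0,\ \psi\in\mathbb R .
\end{equation}
The zeros of $K(u;h)K(-u;h)$ are then $\pm\varphi$ and $\frac{i\pi}2\pm\psi$, and
\[
(h^z)^2=s(\eta)^2\tanh^2\psi+h_\perp^2s(\psi)^2 .
\]
This extends continuously to $h_\perp=0$ if $\varphi$ or $\psi$ is allowed to be infinite. Let $\hat\psi(h)$ be $\psi$ truncated to $[-\frac\eta2,\frac\eta2]$. It is continuous in $h$ and non-decreasing in $h^z$. For $\sigma=\pm1$, let $\mathcal D_\sigma$ be the set of pairs of fields with
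\begin{equation}\label{domain}
\sigma\,\big(\hat\psi(h_-)-(-1)^N\hat\psi(h_+)\big)>0 .
\end{equation}
The sign $\sigma$ labels the N\'eel order.

Let $h_*=(0,0,-2\sigma(-1)^Ns(\eta))$. Starting from any point of $\mathcal D_\sigma$, one can move $h_+$ to $h_*$ inside $\mathcal D_\sigma$ without changing $h_-$. To do so, first make $h_+^z$ large with the sign of $h_*^z$, then switch off the transverse part, then adjust $h_+^z$. The pair $(h_-,h_*)$ lies in $\mathcal D_\sigma$ exactly when $h_-$ lies in the connected set $\mathcal O_\sigma=\{\sigma\hat\psi>-\frac\eta2\}$. Hence $\mathcal D_\sigma$ is connected.

\subsection{The inversion relation in operator norm}

\begin{lemma}\label{lem-inv}
For every $d>0$ there is $c>0$ such that, for $|\re u|\le\frac\eta2-d$,
\[
\|T(u)T(-u)-\delta(u)\|\le Ce^{-cN}|\alpha(u)\alpha(-u)| .
\]
\end{lemma}

\begin{proof}
Since $T(-u)=T(u-\eta)$, the fusion identity \cite{MezN} reads
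\begin{multline*}
s(\eta+2u)s(\eta-2u)\big[T(u)T(-u)-\delta(u)\big]=\prod_ns(u+\xi_n)s(u-\xi_n)\\
\times\tr_{\mathbb C^3}\big[\mathbb K_-(u)\,\mathbb L_1(u+\xi_1)\cdots\mathbb L_N(u+\xi_N)\,\mathbb K_+(u)\,\mathbb L_N(u-\xi_N)\cdots\mathbb L_1(u-\xi_1)\big].
\end{multline*}
The $3\times3$ matrices $\mathbb K_\pm$ are entire in $u$, polynomial in the fields, and independent of $N$ and $\xi$. The operator $s(w)\mathbb L_n(w)$ is induced by $R_{an}(w)R_{bn}(w-\eta)$ on the quotient of $\mathbb C^2\otimes\mathbb C^2$ by the singlet. In a fixed basis, $\mathbb L(w)$ is the direct sum of two copies of the scalar $s(w+\eta)$ and two copies of
\[
\begin{pmatrix}s(w-\eta)&\sqrt{s(\eta)s(2\eta)}\\ \sqrt{s(\eta)s(2\eta)}&s(w)\end{pmatrix}.
\]
For $\re w=\frac\eta2$ we have $s(w-\eta)=-\overline{s(w)}$ and $|s(w)|^2+s(\eta)s(2\eta)=|s(w+\eta)|^2$. Thus $\mathbb L(w)/|s(w+\eta)|$ is unitary there, and $\|s(w)\mathbb L(w)\|=|s(\eta+w)s(\eta-w)|$.

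Divide the fusion identity by $\alpha(u)\alpha(-u)$. The result is even, $i\pi$-periodic and analytic for $|\re u|\le\frac\eta2$. It is bounded on $\re u=\pm\frac\eta2$ independently of $N$, and it vanishes at the $2N$ points $\pm\xi_n$. Let $\mathsf g$ be the Green function of this strip modulo $i\pi$. By the maximum principle, every matrix element between unit vectors is at most $C\exp(-\sum_{n,\pm}\mathsf g(u,\pm\xi_n))$. Finally, $\mathsf g(u,v)$ has a positive lower bound for $|\re u|\le\frac\eta2-d$ and $\re v=0$.
\end{proof}

\subsection{Equally spaced inhomogeneities}

Let $\mathcal S=\{-\eta<\re u<0\}$. The map $y$ sends $\mathcal S$ onto the interior of an ellipse. Let $\rho$ be the odd elliptic function with $\rho(u+i\pi)=\rho(u)=-\rho(u+\eta)$, whose poles are simple, lie on $\eta\mathbb Z+i\pi\mathbb Z$, and have residue 1 at the origin. On $\mathcal S$,
\begin{equation}\label{rho}
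\rho(u)=-\sum_{k\in\mathbb Z}\frac{e^{k(2u+\eta)}}{\cosh k\eta}.
\end{equation}

A \emph{reference configuration} consists of $\xi_n=\frac{i\pi n}{2N+2}$, $h_+=h_*$, and a fixed $h_-$ with $\sigma h_-^z>0$ and non-zero transverse part. In this case (A1)--(A3) hold, $t=0$, and $e^{2\cN}$ is the set of $(2N+2)$-th roots of unity. Moreover $\alpha(u)=4^{-N}s((2N+2)(u+\eta))/s(2u+2\eta)$. Near the imaginary axis it follows that
\[
\delta=\Lambda^2\delta_0\big(1+O(e^{-cN})\big),\qquad\Lambda=\tfrac12 4^{-N}q^{2N+2},\qquad\delta_0(u)=\frac{D_-(u)D_+(u)}{s(\eta+2u)s(\eta-2u)} .
\]
On the axis $\delta_0>0$. Write $\log\delta_0=\sum_kd_ke^{2ku}$ and set
\[
\tau_0=\exp\sum_k\frac{d_k\,e^{k(2u+\eta)}}{2\cosh k\eta}.
\]
This is a function of $y$, analytic and without zeros near $\overline{\mathcal S}$, and $\tau_0(u)\tau_0(-u)=\delta_0(u)$.

\begin{proposition}\label{prop-ref}
In a reference configuration with $N$ large, exactly one eigenvalue $\tau$ has no zero in $\mathcal S$. It is simple, and $\tau=\Lambda\tau_0(1+O(e^{-cN}))$ on $\overline{\mathcal S}$. For small fixed $d>0$, uniformly for $\re v=0$,
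\begin{equation}\label{Glim}
G(v,u)=O(e^{-cN})+\begin{cases}\rho(u-v)-\rho(u+v)&\text{if }\re u=-d,\\0&\text{if }\re u=d.\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
In this proof $\|\cdot\|$ is the sum of the moduli of the Laurent coefficients in $z=e^{2u}$ on $|z|=1$. It is an algebra norm. A function $f$ of $y$ analytic near $\overline{\mathcal S}$ has the form $\sum f_kq^kz^k$ with $f_k=f_{-k}$. For such $f$, put $\tilde f(u)=f(u)+f(-u)$. Then $\sup_{\mathcal S}|f|\le\|f\|=\frac12\|\tilde f\|$. Let $n=N+1$, and let $\mathcal P$ be the space of polynomials in $y$ of degree at most $n$.

\emph{A linear estimate.} We claim that for large $N$
\begin{equation}\label{stab}
\|f\|\le CN\max_{\cN}|\tilde f|\qquad\text{for }f=P/\tau_0,\ P\in\mathcal P .
\end{equation}
Factor $\tau_0=t_+(z)t_-(1/z)$, with $t_\pm$ analytic and without zeros in a disc of radius larger than 1. Then
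\[
t_+(z)t_+(1/z)\,\tilde f=B(z)+B(1/z),\qquad B(z)=P(z)\,\frac{t_+(1/z)}{t_-(1/z)} .
\]
The series $B$ contains no power of $z$ above $n$. The coefficient of $z^{-k}$ in $P$ is $q^{-2k}$ times that of $z^k$, and the coefficients of $t_+/t_-$ decay exponentially. So the powers below $-n$ in $B$ have total norm $O(e^{-cN})\|P\|$.

Up to this error, $B(z)+B(1/z)$ is a symmetric Laurent polynomial of degree $n$. Each coefficient of such a polynomial is bounded by its maximum over the $2n$-th roots of unity. Hence $\|\tilde f\|\le CN\max_\cN|\tilde f|+CNe^{-cN}\|f\|$, which proves \eqref{stab}. By counting dimensions, $f\mapsto\tilde f|_\cN$ is a bijection from $\mathcal P/\tau_0$ onto the even functions on $\cN$.

\emph{Existence.} Let $\tau_0(1+g)\in\mathcal P$ be the Fourier truncation of $\tau_0$, so that $\|g\|=O(e^{-cN})$. Look for $\tau=\Lambda\tau_0(1+g+f)$ with $f\in\mathcal P/\tau_0$. The equations $\tau(v)\tau(-v)=\delta(v)$, $v\in\cN$, read
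\[
\tilde f(v)=O(e^{-cN})-\tilde g(v)-(g+f)(v)\,(g+f)(-v),
\]
where the first term does not depend on $f$. By \eqref{stab} this is a contraction on the ball $\|f\|\le N^{-2}$, and its fixed point is exponentially small. At $v=0,\frac{i\pi}2$ the numbers $\tau_0(v)$ and $T(v)$ are both positive, so $\tau(v)=T(v)$. By Proposition~\ref{prop-spec}, $\tau$ is an eigenvalue with a one-dimensional eigenspace.

\emph{Uniqueness.} Let $\tau$ be any eigenvalue without zeros in $\mathcal S$. By Lemma~\ref{lem-inv} it has none on the boundary of $\mathcal S$ either. The function $l=\log(\tau/\Lambda\tau_0)$ has $\tilde l=O(e^{-cN})$ near the imaginary axis. So $\|l\|=O(e^{-cN})$, and $\tau$ corresponds to a point of the ball above.

\emph{The kernel.} Let $G_\infty(v,u)$ be the leading term in \eqref{Glim}. It is odd in $v$ and is a function of $y(v)$. The difference
\[
f_\infty(v)=G_\infty(v,u)-\frac{s(2u+\eta)}{y(u)-y(v)}
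\]
is analytic near $\overline{\mathcal S}$. Truncating $\Lambda\tau_0f_\infty$ gives $P\in\mathcal P$ with $\|P/\tau-f_\infty\|=O(e^{-cN})$. By \eqref{Gchar}, the function $f=(P_u-P)/\tau$ has $\tilde f=O(e^{-cN})$ on $\cN$. Estimate \eqref{stab} remains true with $\tau$ in place of $\tau_0$, and \eqref{Glim} follows.
\end{proof}

\subsection{Uniqueness of the ground state and spectral gap}

\begin{theorem}\label{th-gap}
Let $\Delta>1$ and let $\mathcal K\subset\mathcal D_\sigma$ be compact. There are $\gamma>0$ and $N_0$ with the following property. For $N\ge N_0$, fields in $\mathcal K$ and any imaginary $\xi$, the operator $H(\xi)$ has a simple lowest eigenvalue and a gap of at least $\gamma$ above it.
\end{theorem}

\begin{proof}
We may assume that $\mathcal K$ is connected and contains the fields of a reference configuration. Let $w$ map the ellipse $y(\mathcal S)$ conformally onto the unit disc, be real for real $y$, and satisfy $w=1$ at $u=0$. Then $w=-1$ at $u=\frac{i\pi}2$. The line $\re u=-\frac\eta2$ is sent to a segment $[-r,r]$. The points $\frac{i\pi}2-\psi$ and $-\varphi$ with $0<\psi,\varphi<\frac\eta2$ are sent to $(-1,-r)$ and $(r,1)$ respectively.

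\emph{Energy and zeros.} Let $\tau$ be any eigenvalue, with zeros $w_j$ in the open disc. On the imaginary axis $|\tau(u)|^2=\tau(u)\tau(-u)$. By Lemma~\ref{lem-inv} and Hurwitz's theorem, $\log|\tau|-\frac12\log\delta$ tends to zero in $L^1$ on the axis, and with all its derivatives near $u=0$. Differentiating the Poisson--Jensen formula at $u=0$ gives the energy $E=s(\eta)\tau'(0)/\tau(0)$ as
\begin{equation}\label{energy}
E=E_0+\sum_j\mathfrak e(w_j)+o(1),\qquad\mathfrak e(w)=s(\eta)\,\frac{dw}{du}(0)\,\frac{1-|w|^2}{|1-w|^2}>0 .
\end{equation}
Here $E_0$ is continuous in the parameters and independent of $\tau$, and the error is uniform in $\tau$. The function $\mathfrak e$ is increasing on $(-1,1)$.

\emph{Location of the zeros.} By Lemma~\ref{lem-inv} and Rouch\'e's theorem, each zero is within $o(1)$ of $[-r,r]$, or of the image of one of the points $-\varphi_\pm$, $\frac{i\pi}2-|\psi_\pm|$. Each of these four points accounts for at most one zero. This also holds as $\psi_\pm\to0$: two zeros of $\tau(u)\tau(-u)$ then merge at $\frac{i\pi}2$, and exactly one of them belongs to $\tau(u)$.

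Let $a\ge a'$ be the values of $\mathfrak e$ at the two points $u=\frac{i\pi}2-|\hat\psi(h_\pm)|$. They are at most $\mathfrak e(-r)$. Thus every zero contributes at least $a-o(1)$ to \eqref{energy}, with at most one exception, which contributes $a'+o(1)$.

\emph{Parity.} We have $\tau(0)>0$, and by \eqref{central} $\tau(\frac{i\pi}2)$ has the sign of $\omega_0=(-1)^{N+1}h_-^zh_+^z$. As $\tau$ is real, the number of zeros is even if $\omega_0>0$ and odd if $\omega_0<0$. If $\omega_0=0$, then $a'=0$. Put $E_1=a'$ if $\omega_0<0$, and $E_1=0$ otherwise. We conclude that every eigenvalue satisfies
\[
E=E_0+E_1+o(1)\qquad\text{or}\qquad E\ge E_0+a-o(1).
\]

The functions $a$ and $E_1$ are continuous, and \eqref{domain} implies $a>E_1$. For large $N$, therefore, no eigenvalue meets the level $E_0+\frac12(a+E_1)$. The number of eigenvalues below this level, counted with multiplicity, is then constant on the connected set $\mathcal K\times(i\mathbb R)^N$. In the reference configuration they are the eigenvalues without zeros, so this number is 1 by Proposition~\ref{prop-ref}.
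\end{proof}

\section{Correlation functions in the half-infinite chain}\label{sec-infinite}

Write $h_-$ in the form \eqref{param}. The two roots of \eqref{root} and the corresponding functions $\chi$ are
\[
x_\iota=-\iota\,e^{\iota(\varphi-\psi)-i\vartheta},\qquad\chi_\iota(u)=\frac{s(\varphi+\iota u)\cosh(\psi-\iota u)}{s(\varphi)\cosh\psi},\qquad\iota=\pm1 .
\]
Since $x_1/x_{-1}<0$, Proposition~\ref{prop-span} always applies. The operators \eqref{ops} with $\xi=0$ therefore span all local operators.

Let $\mathcal C^L$ and $\mathcal C^R$ be $i\pi$-periodic curves in $|\re u|<\frac\eta2$, followed upwards over one period. They pass to the left, respectively to the right, of $0$. Both leave the two zeros of $\chi_\iota$ on the following sides:
\begin{itemize}
\item $-\iota\varphi$ on the left if $\iota=1$, and on the right if $\iota=-1$;
\item $\frac{i\pi}2+\iota\psi$ on the right if $\iota\sigma=1$, and on the left if $\iota\sigma=-1$.
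\end{itemize}
Such curves exist for $\sigma\psi>-\frac\eta2$. If $\sigma\psi>0$, they can be taken to be the lines $\re u=-d$ and $\re u=d$, with $d$ small.

\begin{theorem}\label{th-infinite}
Let $\Delta>1$ and $(h_-,h_+)\in\mathcal D_\sigma$. For every local operator $O$, the mean value of $O$ in the ground state of \eqref{H} has a limit $\omega_\sigma(O)$ as $N\to\infty$ with fixed parity. This limit depends on $h_+$ and on the parity only through $\sigma$, and it is real analytic in $h_-\in\mathcal O_\sigma$. If $h_-$ is not longitudinal, then for $\iota=\pm1$ and every $\mathbf n$,
\begin{multline}\label{infinite}
\omega_\sigma(O^{x_\iota}_{\mathbf n})=x_\iota^m\,q^{-\theta}\int_{(\mathcal C^L)^{n_m}\times(\mathcal C^R)^{m-n_m}}\ \prod_{j=1}^m\frac{du_j}{i\pi}\,\frac{s(u_j)^m\prod_{k=1}^ms(u_j+\theta_{jk}\eta)}{\chi_\iota(u_j)}\\
\times\frac{\det_{1\le j,k\le m}\big[\rho^{(2k-1)}(u_j)/(2k-1)!\big]}{\prod_{i<j}s(u_i+u_j)\,s(u_i-u_j+\eta)} .
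\end{multline}
\end{theorem}

The derivatives $\rho^{(2k-1)}$ are even, so the integrand has no pole at $u_i+u_j=0$. Longitudinal fields $h_-$ are covered by continuity.

\begin{proof}
\emph{Step 1: the reference configuration.} Apply Theorem~\ref{th-finite} to the ground state of a reference configuration. Here $c_j=0$. The integrand is $i\pi$-periodic, and $\chi_\iota$ has no zero near the imaginary axis. So $\Gamma_j$ can be replaced by the two lines $\re u_j=\pm d_j$, with $d_1>\dots>d_m>0$ small and independent of $N$.

Now insert \eqref{Glim}. The prefactor in \eqref{finite} and the values of $J$ at the point masses grow at most polynomially in $N$, so the total error is exponentially small. Only the left lines remain, traversed upwards with the kernel $\Phi(u,\xi)=\rho(u+\xi)-\rho(u-\xi)$.

This kernel is even in $u$. Hence the only poles of $J\det\Phi(u_j,\xi_k)$ near the imaginary axis are at $u_j=\xi_k$, and $\Phi$ has residue $-1$ there. The point masses in \eqref{mu} are thus exactly the residues gained by moving $u_j$, $j>n_m$, to the right of the axis. The integral in \eqref{finite} becomes
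\[
\int_{(\mathcal C^L)^{n_m}\times(\mathcal C^R)^{m-n_m}}J(u)\det\Phi(u_j,\xi_k)\prod_j\frac{du_j}{2\pi i}.
\]
As $N\to\infty$, the parameters $\xi_1,\dots,\xi_m$ tend to 0. Since $\Phi$ is odd in $\xi$,
\[
\frac{\det\Phi(u_j,\xi_k)}{\prod_ks(2\xi_k)\prod_{k<l}s(\xi_k+\xi_l)s(\xi_k-\xi_l)}\longrightarrow(-1)^{\frac{m(m-1)}2}\det\frac{\rho^{(2k-1)}(u_j)}{(2k-1)!} .
\]
So the mean values in the reference configuration converge to \eqref{infinite}.

\emph{Step 2: making the first sites homogeneous.} Let $L=\lfloor N^{1/3}\rfloor$, and let $\xi'$ be the reference $\xi$ with its first $L$ entries replaced by 0. Then $\sum_n|\xi_n-\xi'_n|=O(N^{-1/3})$. For imaginary $v$, the matrix $R(v)/|s(v+\eta)|$ is unitary and Lipschitz in $v$. Hence
\[
\|T(u;\xi')-T(u;\xi)\|=O(N^{-1/3}\Lambda)
\]
on the imaginary axis. By the maximum principle the same bound holds in $\mathcal S$.

Consider the Hermitian operator $M=T(-\frac\eta2;\xi)/(\Lambda\tau_0(-\frac\eta2))$. Its eigenvalue on the reference ground state is $1+o(1)$. Every other eigenvalue of $T$ has a zero at a fixed positive distance from the unit circle. By the Poisson--Jensen formula, the rest of the spectrum of $M$ is bounded in modulus by a constant smaller than 1.

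Let $\Psi'$ be the normalized ground state of $H(\xi')$. By the proof of Theorem~\ref{th-gap}, its transfer matrix eigenvalue has no zero in $\mathcal S$. This eigenvalue has modulus $\Lambda|\tau_0|(1+o(1))$ on the boundary, so it equals $\Lambda\tau_0(1+o(1))$ at $u=-\frac\eta2$. Therefore $\|M\Psi'-\Psi'\|\to0$. Up to a phase, $\Psi'$ is within $o(1)$ of the reference ground state.

\emph{Step 3: changing the far part of the chain.} If $\xi_1=\dots=\xi_L=0$, then $R(0)=s(\eta)P$ and \eqref{trace} give
\[
H(\xi)=h_-\!\cdot\sigma_1+\sum_{n<L}\big(\sigma^x_n\sigma^x_{n+1}+\sigma^y_n\sigma^y_{n+1}+\Delta\sigma^z_n\sigma^z_{n+1}\big)+\mathcal V .
\]
Up to a constant, $\mathcal V$ is $s(\eta)$ times the logarithmic derivative at $u=0$ of the monodromy matrix of the sites $L+1,\dots,N$, with site $L$ as auxiliary space. It acts only on the sites $\ge L$.

Vary $\xi_{L+1},\dots,\xi_N$ linearly, or vary $h_+$ along a fixed piecewise smooth path in $\mathcal D_\sigma$, with parameter $\lambda$. Then $\|\partial_\lambda\mathcal V\|=O(N^2)$, because $\mathcal V$ is a sum of $O(N)$ products of $O(N)$ smooth unitary factors and one bounded factor. By Theorem~\ref{th-gap}, the ground state stays simple with gap at least $\gamma$.

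We use two standard results. The spectral flow formula \cite{BMNS} gives
\[
|\partial_\lambda\langle O\rangle|\le\int_{\mathbb R}|W_\gamma(\mathsf t)|\,\big\|[e^{i\mathsf tH(\xi)}Oe^{-i\mathsf tH(\xi)},\partial_\lambda\mathcal V]\big\|\,d\mathsf t,
\]
where $W_\gamma$ is bounded and decays faster than any power. The Lieb--Robinson bound \cite{NSY} estimates the commutator by $C\|O\|\,\|\partial_\lambda\mathcal V\|\,e^{v|\mathsf t|-L}$. Its constants do not depend on on-site terms, so we may treat the sites $\ge L$ as a single site and they do not depend on $\mathcal V$.

Thus $\partial_\lambda\langle O\rangle=O(N^2L^{-k})$ for every $k$, and this tends to zero. Sending $\xi'$ to 0 proves the theorem for $h_+=h_*$ and every non-longitudinal $h_-$ with $\sigma h_-^z>0$. The same estimate shows that, for any $(h_-,h_+)\in\mathcal D_\sigma$, replacing $h_+$ by $h_*$ changes $\langle O\rangle$ by $o(1)$.

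\emph{Step 4: continuation in $h_-$.} Take $h_+=h_*$ and $\xi=0$. A change of $h_-$ is a perturbation whose norm is bounded independently of $N$. By Theorem~\ref{th-gap}, the rank one ground state projector extends holomorphically to a complex neighbourhood of any compact subset of $\mathcal O_\sigma$. Both the neighbourhood and the bound on the projector are independent of $N$.

The mean values converge on an open subset of the connected set $\mathcal O_\sigma$. By Vitali's theorem they converge on all of it, to an analytic function. Both sides of \eqref{infinite} are analytic in $(\varphi,\psi,\vartheta)$ for $\varphi>0$ and $\sigma\psi>-\frac\eta2$, and they agree for $\sigma\psi>0$. Hence they agree throughout.
\end{proof}

\section{Conclusion and outlook}

The reduced density matrix at the end of the open XXZ chain can be computed without any constraint on the fields and without any selection rule on the operators. In the finite chain it is determined by the transfer matrix eigenvalue through \eqref{finite}. For $\Delta>1$, the limit \eqref{infinite} is proved for every real field on the first site, provided the pair of fields satisfies \eqref{domain} for one sign $\sigma$.

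Two cases remain open. The first is $\hat\psi(h_-)=(-1)^N\hat\psi(h_+)$. It includes two strong fields favouring opposite N\'eel orders, where one expects a spinon in the ground state and no uniform gap. The second is the thermodynamic limit for $|\Delta|\le1$. For generic $\Delta$ in this range Theorem~\ref{th-finite} still applies, but Sections~\ref{sec-gs} and~\ref{sec-infinite} rely on a spectral gap.

\end{document}
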